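\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Cinf}{\mathcal{C}_\infty}
\newcommand{\dd}{\mathfrak{d}}

\begin{document}

\title{A second critical time for 2D forest fires}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the forest fire process on the square or triangular lattice in which trees appear at rate $1$ and a cluster burns when its volume reaches $N$. Van den Berg and Nolin proved, on the triangular lattice, that the origin is unlikely to burn during a short, unspecified period after the percolation time $t_c$. It is protected by fire lanes created near $t_c$.

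We determine how long this protection lasts. Let $t_* = t_c - \log(1-\delta_c)$, where $\delta_c$ is the threshold of self-destructive percolation. We show that with high probability as $N \to \infty$, the origin does not burn during the closed interval $[0,t_*]$. Moreover, the first two fires that visit a box with side a large multiple of $\sqrt N$ occur at times converging to $t_c$ and $t_*$. Thus $t_*$ is a second critical time, at which the lanes give way and fires return.

The proof is short and does not use conformal invariance. In particular, it answers Open Problem~4.1 of van den Berg and Brouwer on the square lattice, where that problem was posed. Whether the origin survives beyond $t_*$ remains open.

\bigskip

\textit{Key words and phrases: forest fires, self-destructive percolation, near-critical percolation.}
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

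Let $G$ be the square lattice $\ZZ^2$ or the triangular lattice $\TT$. In the \emph{$N$-forest fire}, $G$ is empty at time $0$, trees appear on vacant vertices at rate $1$, and a cluster of trees burns down as soon as it has at least $N$ vertices. Burnt vertices are vacant again, so the forest can recover. We write $\PP_N$ for the law of this process. Van den Berg and Brouwer \cite{BB06} introduced it as a companion to the Drossel--Schwabl model \cite{DS92}, in which fires are started by lightning at a small rate $\zeta$ per vertex.

Without fires, an infinite cluster would be present after the time $t_c$ defined by $1-e^{-t_c} = p_c$. It is therefore natural to guess that for every $t > t_c$, a fraction of the forest which does not vanish as $N \to \infty$ has burnt by time $t$. Open Problem~4.1 of \cite{BB06} asks whether this is true on $\ZZ^2$. Van den Berg and Nolin \cite{BN22} showed that it is false on $\TT$: for some $\dd > 0$, the probability that $0$ burns before time $t_c + \dd$ tends to $0$.

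The reason is that the fires near $t_c$, although they burn very little, cut the forest into islands too small to catch fire. The lanes between the islands need some time to regrow, by a theorem of Kiss, Manolescu and Sidoravicius \cite{KMS15}. That theorem is perturbative, and the number $\dd$ that it provides has no intrinsic meaning. So \cite{BN22} leaves open when this picture breaks down, and its authors ask whether the origin survives up to any fixed time. Their proof is also restricted to $\TT$, because it uses the scaling limit of near-critical percolation through \cite{BKN18}.

In this paper we follow the first generation of lanes through its whole life, on both lattices, and we identify the exact time at which fires return.

\subsection{Main results}

In \emph{self-destructive percolation} \cite{BB04}, one takes site percolation with parameter $p > p_c$, removes the infinite cluster, and then occupies each vacant vertex independently with probability $\delta$. Let $\delta_c(p)$ be the infimum of the values of $\delta$ for which the resulting configuration has an infinite cluster. The limit $\delta_c := \lim_{p \searrow p_c} \delta_c(p)$ exists (see Section~\ref{sec:sdp}). It is at most $p_c$, and it is positive by \cite{KMS15}. We set
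\begin{equation} \label{eq:tstar}
t_* := t_c - \log(1-\delta_c) \in (t_c, 2t_c].
\end{equation}

\begin{theorem} \label{thm:main}
For the $N$-forest fire on $\ZZ^2$ or on $\TT$,
$$\PP_N\big( 0 \text{ burns during } [0,t_*] \big) \underset{N \to \infty}{\longrightarrow} 0.$$
\end{theorem}

Hence the process on $[0,t_*]$ converges locally to the process without fires. The next result shows that $t_*$ is a critical time for the forest fire itself. Let $B_n$ be the set of vertices in $[-n,n]^2$.

\begin{theorem} \label{thm:waves}
There exists $K_0 < \infty$ such that the following holds on $\ZZ^2$ and on $\TT$. Let $K \geq K_0$, and let $T_1 < T_2$ be the first two times at which a fire meets $B_{K \sqrt N}$. Then for every $\ve > 0$,
$$\PP_N\big( t_c < T_1 < t_c + \ve \ \text{ and } \ t_* < T_2 < t_* + \ve \big) \underset{N \to \infty}{\longrightarrow} 1.$$
\end{theorem}

We also obtain a version of Theorem~\ref{thm:main} for the process restricted to a set of vertices $\Lambda$, whose law is denoted by $\PP_N^{(\Lambda)}$. It involves the exceptional scales $m_k(N)$ of \cite{BN17}, which we recall in \eqref{eq:mk}.

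\begin{theorem} \label{thm:domain}
On $\ZZ^2$ and on $\TT$, for every $\ve > 0$ there exists $k$ such that
$$\limsup_{N \to \infty} \ \sup_{\Lambda \supseteq B_{m_k(N)}} \PP_N^{(\Lambda)} \big( 0 \text{ burns during } [0,t_*] \big) \leq \ve.$$
\end{theorem}

On $\TT$, each $m_k(N)$ grows like a power of $N$ with exponent smaller than $\frac{48}{91}$. Theorems~\ref{thm:main} and \ref{thm:domain} thus contain Theorems~1.1 and 1.3 of \cite{BN22}. They replace the small constant $\dd$ by the full length of the fire-free period, and they cover the square lattice.

We fall short of answering Question~1 of \cite{BN22}, on survival up to \emph{every} fixed time. Theorem~\ref{thm:waves} shows that any extension past $t_*$ has to deal with a new generation of fires. We comment on this in Section~\ref{sec:later}.

\subsection{Additional remarks on the proofs}

\subsubsection{Skipping scales}

The fires that surround the origin near $t_c$ form a nested sequence. The size of an island determines the time of the next fire, which in turn determines the size of the next island. The origin is in danger only if one of the islands has a diameter of order $m_1 = \sqrt N$. For this to happen, the previous islands must have diameters of order $m_2, m_3, \ldots$

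In \cite{BKN18, BN22} the sequence is followed forward in time, and its law is shown to spread out. Errors are amplified in that direction, which is why sharp asymptotics are needed there. We go backward, so that errors are damped and estimates up to constants suffice. At each exceptional scale, there is a chance that a single cluster, already present at time $t_c$, spans the whole range of admissible sizes. No fire can then leave an island of the required size. This bounds the dangerous event by an event involving the births only, and no spatial Markov property of the forest fire is needed.

\subsubsection{Gluing paths in the holes}

To reach $t_*$, we need estimates for self-destructive percolation that hold up to its threshold, uniformly as $p \searrow p_c$. Inside a hole of the burnt cluster, the final configuration is ordinary supercritical percolation. Long paths that end in the same small ball are therefore likely to be connected, which gives a finite-size criterion involving a single annulus crossing. Monotonicity in the time of the fire lets us apply this criterion at every scale.

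\subsection{Related works}

The exceptional scales were discovered in \cite{BN17}, and deconcentration was first proved in \cite{BKN18}, in both cases for volume-frozen percolation. The idea of following a circuit present at time $t_c$ until it burns goes back to \cite{BB06}. From \cite{KMS15, BN22} we use the positivity of $\delta_c$ and the barrier estimates quoted in the proof of Proposition~\ref{prop:KMS}. The jumps in island size that we exploit are close in spirit to the ponds of invasion percolation \cite{DSV09}.

Monotonicity and positive association for self-destructive percolation are due to \cite{BB04}. A finite-size criterion for that model, obtained through box-crossing arguments, appears in \cite{BBV08}. Renormalization along a direction selected by the square-root trick is a known device, see for instance \cite{MT17}. For Poisson ignitions without recoveries we refer to \cite{BN21, LN21}, and for boundary ignitions to \cite{BN24}.

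\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects the facts about percolation that we need. In Section~\ref{sec:FF} we define fire lanes and describe how they burn. Section~\ref{sec:skip} contains the skipping argument, and Section~\ref{sec:sdp} the estimates for self-destructive percolation. The three theorems are proved in Section~\ref{sec:proofs}.

\section{Preliminaries: 2D percolation near criticality} \label{sec:prelim}

\subsection{Setting and notation}

The lattice $G = (V,E)$ is drawn in the plane in the usual way, with edges of length $1$. It is invariant under the rotation by $\frac{\pi}{2}$ (for $\ZZ^2$) or $\frac{\pi}{3}$ (for $\TT$). We write $B_n(v) := v + B_n$ and $A_{n,n'} := B_{n'} \setminus B_n$, and we measure diameters in the sup norm. A set of vertices \emph{crosses} $A_{n,n'}$ if it contains a path from $B_n$ to $B_{n'}^c$. A circuit in $A_{n,n'}$ is always meant to surround $B_n$. The constants $c, C \in (0,\infty)$ depend only on $G$, and they may change from line to line.

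Each vertex carries an independent Poisson process of \emph{births}, with rate $1$. We denote their joint law by $\PP$. Let $\sigma_{s,t}$ be the set of vertices with a birth in $(s,t]$, and let $\omega_t := \sigma_{0,t}$. Thus $\omega_t$ is site percolation with parameter $1-e^{-t}$. For $t > t_c$, we write $\Cinf(t)$ for its infinite cluster, and $\theta(t) := \PP(0 \in \Cinf(t))$. Finally, $\pi(n)$ is the probability that $0$ is connected to $B_n^c$ in $\omega_{t_c}$.

\subsection{Classical properties}

Let $L(t) \geq 1$ be the usual characteristic length of $\omega_t$. We take a version that is continuous and strictly decreasing on $(t_c, 2t_c]$, and we set $L(t_c) = \infty$. For large $\ell$, we define the time $t[\ell] > t_c$ by
$$L(t[\ell]) = \ell.$$
The following properties are standard for site percolation on both lattices, see \cite{Ke87, No08}. None of them relies on conformal invariance.

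\begin{enumerate}[(i)]
\item \emph{One-arm bounds.} There exists $\beta > 0$ such that for $t \in [t_c, 2t_c]$ and $1 \leq n \leq n' \leq L(t)$,
\begin{equation} \label{eq:arm}
c \, \frac{n}{n'} \leq \PP(\omega_t \text{ crosses } A_{n,n'}) \leq C \Big( \frac{n}{n'} \Big)^{\beta}
\quad \text{and} \quad
c \, \frac{n}{n'} \leq \frac{\pi(n')}{\pi(n)} \leq C \Big( \frac{n}{n'} \Big)^{\beta}.
\end{equation}

\item \emph{Kesten's relation.} For $t \in (t_c, 2t_c]$,
\begin{equation} \label{eq:theta}
c \, \pi(L(t)) \leq \theta(t) \leq C \pi(L(t)).
\end{equation}

\item \emph{Ubiquity of the infinite cluster.} For $t \in (t_c,2t_c]$ and $L(t) \leq \ell \leq n$,
\begin{equation} \label{eq:net}
\PP \left( \begin{array}{c} \text{some connected subset of $V$ with diameter} \geq \ell \\ \text{meets } B_n \text{ and avoids } \Cinf(t) \end{array} \right) \leq C \Big( \frac{n}{\ell} \Big)^2 e^{-c \ell / L(t)}.
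\end{equation}
This follows from the exponential bound on rectangle crossings above scale $L(t)$, by building a net of crossings and connecting it to infinity.

\item \emph{Volume of the largest cluster} (see \cite[Theorem~3.2]{BCKS01}). If $t \in (t_c,2t_c]$ and $n$ vary in such a way that $n/L(t) \to \infty$, then
\begin{equation} \label{eq:vol}
\frac{\text{volume of the largest cluster of } \omega_t \cap B_n}{\theta(t) |B_n|} \longrightarrow 1 \quad \text{in probability.}
\end{equation}
\end{enumerate}

\section{Forest fires and fire lanes} \label{sec:FF}

\subsection{Definition of the process}

The $N$-forest fire in $\Lambda \subseteq V$ is a finite-range particle system, which we construct from the births. Let $\eta_t$ be the set of occupied vertices at time $t$. Let $\eta_t^+ \supseteq \eta_t$ be the same set after a birth at time $t$, if any, has been taken into account, but before the ensuing burning.

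We call a set of vertices \emph{large} if it is connected and has at least $N$ elements. A \emph{fire} at time $t$ is a large cluster of $\eta_t^+$. We will use the following facts without further comment.
\begin{itemize}
\item Every fire at time $t$ is a large subset of $\omega_t$, and $\eta_t$ has no large subset.
\item If $v \in \omega_t \cap \Lambda$ has not burnt strictly before time $t$, then $v \in \eta_t^+$. In particular, every large subset of $\omega_t \cap \Lambda$ is met by a fire during $[0,t]$.
\item If $v$ burns at time $\tau$ and $v \in \eta_t^+$ for some $t > \tau$, then $v \in \sigma_{\tau,t}$.
\end{itemize}

From now on, ``w.h.p.'' means with probability tending to $1$ as $N \to \infty$, all other parameters being fixed. The exceptional events will always be defined in terms of the births alone, so our estimates are uniform in $\Lambda$.

\subsection{Exceptional scales}

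Define $m_k = m_k(N)$ by
\begin{equation} \label{eq:mk}
m_0 := 1, \qquad m_1 := \sqrt N, \qquad m_{k+1} := \sqrt{N / \pi(m_k)} \quad (k \geq 1).
\end{equation}
By \eqref{eq:arm} and induction, $m_{k+1}/m_k \to \infty$ as $N \to \infty$, for each $k \geq 0$. We also use the intermediate times
$$w_k := t\big[ \sqrt{m_{k-1} m_k} \, \big] \qquad (k \geq 1).$$

\begin{lemma} \label{lem:vol}
There exists $C_0 \geq 1$ such that for all $k \geq 1$, $x \geq 1$ and $M \geq 1$, the following holds w.h.p., where $R := C_0 \sqrt x$.
\begin{enumerate}[(i)]
\item The box $B_{m_{k+1}/R}$ contains no large subset of $\omega_{t[m_k/x]}$.
\item The box $B_{R m_{k+1}}$ contains a large subset of $\omega_{t[2 x m_k]}$.
\item The box $B_{M m_k}$ contains no large subset of $\omega_{w_k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:arm} and \eqref{eq:theta}, we have $\theta(t[m_k/x]) \leq C x \pi(m_k)$ and $\theta(t[2xm_k]) \geq c \, \pi(m_k)/x$. Recall that $m_{k+1}^2 \pi(m_k) = N$. If $C_0$ is large, the denominator in \eqref{eq:vol} is therefore at most $N/2$ in case (i), and at least $2N$ in case (ii). In case (iii) it is $o(N)$, because $\theta(w_k) = o(\pi(m_{k-1}))$ and $m_k^2 \pi(m_{k-1}) \leq N$. In each case the box is much larger than the characteristic length, so \eqref{eq:vol} applies.
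\end{proof}

\subsection{Fire lanes}

Let $\dd > 0$ be a small constant, to be fixed in Proposition~\ref{prop:KMS}, and write $\sigma := \sigma_{t_c, t_c + \dd}$. Note that $\sigma$ is independent of $\omega_{t_c}$.

\begin{definition}
An \emph{$n$-lane} is a connected set $D \subseteq \omega_{t_c} \cap A_{n,4n}$, together with a circuit $\gamma(D) \subseteq D$ in $A_{n,4n}$, such that $(\omega_{t_c} \setminus D) \cup \sigma$ does not cross $A_{n,4n}$. We call it a \emph{lane in $A_{a,b}$} if $a \leq n$ and $4n \leq b$. We denote by $U(D)$ the set of vertices on or inside $\gamma(D)$, and by $\tau(D)$ the first time at which a vertex of $D$ burns.
\end{definition}

\begin{proposition} \label{prop:KMS}
If $\dd$ is small enough, then for all large $n$ there is an event $\mathcal E_n$, increasing in $\omega_{t_c}$, such that $\PP(\mathcal E_n) \geq c$ and
$$\PP(\mathcal E_n \text{ occurs and there is no $n$-lane}) \underset{n \to \infty}{\longrightarrow} 0.$$
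\end{proposition}

\begin{proof}
On $\ZZ^2$ we use \cite[Theorem~4]{KMS15}, which states the following. Let $\chi$ be the union of the clusters of $\omega_{t_c} \cap ([-3h,3h] \times [0,h])$ that join the two short sides of this rectangle. Consider the event that $\chi \neq \emptyset$ and that $[-2h,2h] \times [0,h]$ has a vertical crossing whose vertices in or adjacent to $\chi$ all belong to $\sigma$. If $\dd$ is small, this event has probability at most $C h^{-c}$.

Take $h = \lfloor n \rfloor + 1$. Let $\mathcal E_n$ be the event that $[-3h,3h] \times [h,2h]$ and its three rotated copies are all crossed lengthwise by $\omega_{t_c}$. On this event, the union $D$ of the four corresponding sets $\chi$ is connected and contains a circuit in $A_{n,4n}$. A path that crosses $A_{n,4n}$ must cross $[-2h,2h] \times [h,2h]$, or one of its rotated copies, in the short direction. If the path lies in $(\omega_{t_c} \setminus D) \cup \sigma$, this crossing is of the unlikely kind just described.

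On $\TT$, let $\mathcal E_n$ be the event that $\omega_{t_c}$ contains a circuit in $A_{2n,3n}$, and let $D$ be the cluster in $\omega_{t_c} \cap A_{n,4n}$ of such a circuit. By \cite[Theorem~5.7]{BN22}, for small $\dd$ the following has probability at most $C n^{-c}$: for some such $D$, the annulus is traversed by a path whose vertices in or adjacent to $D$ all belong to $\sigma$. Outside this event, $D$ is an $n$-lane.

In both cases, $\PP(\mathcal E_n) \geq c$ by the Russo--Seymour--Welsh and Harris inequalities.
\end{proof}

Lanes in well-separated annuli appear independently. Hence, for all large $n$ and all $y \geq 4$,
\begin{equation} \label{eq:lanes}
\PP(\text{there is no lane in } A_{n,yn}) \leq C y^{-c}.
\end{equation}
The next lemma says that a lane burns before anything that it encloses, and that it then becomes a barrier.

\begin{lemma} \label{lem:lane}
Let $k \geq 1$, $M \geq 4$ and $\Lambda \supseteq B_{M m_k}$. W.h.p., every $n$-lane $D$ in $A_{m_k/M, M m_k}$ has the following properties.
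\begin{enumerate}[(i)]
\item We have $\tau(D) > t_c$, and all of $D$ burns at time $\tau(D)$. No fire crosses $A_{n,4n}$ during $(\tau(D), t_c + \dd]$.
\item No vertex of $U(D)$ burns strictly before time $\tau(D)$.
\item Every vertex of $U(D)$ connected to $\gamma(D)$ in $\omega_{\tau(D)}$ burns at time $\tau(D)$.
\item If $B_n$ contains a large subset of $\omega_t$, then $\tau(D) \leq t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\rho := \sqrt{m_k m_{k+1}}$. W.h.p., $\omega_{t_c}$ does not cross $A_{M m_k, \rho}$, by \eqref{eq:arm}, and it has no large subset in $B_\rho$, by Lemma~\ref{lem:vol}(iii) at level $k+1$. So no fire meets $B_{M m_k}$ during $[0,t_c]$. It follows that $D$ is fully occupied from time $t_c$ until $\tau(D)$, when it burns as a whole. For $t \in (\tau(D), t_c + \dd]$ we then have $\eta_t^+ \subseteq (\omega_{t_c} \setminus D) \cup \sigma$, and this set does not cross $A_{n,4n}$.

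(ii) Suppose that the first fire $F$ meeting $U(D)$ occurs at a time $t < \tau(D)$. It avoids $\gamma(D)$, so $F \subseteq U(D) \subseteq B_{M m_k}$. By Lemma~\ref{lem:vol}(iii), we may assume that $t > w_k$.

We claim that w.h.p., any such $F$ has a diameter at least $c' m_k$, where $c' = c'(M) > 0$. For $k = 1$ this is clear, since $|F| \geq N = m_1^2$. For $k \geq 2$, define $u$ by $\theta(u) |B_{m_k/M}| = 2N$. Then $L(u)$ is of order $m_{k-1}$, by \eqref{eq:arm} and \eqref{eq:theta}. By \eqref{eq:vol}, w.h.p.\ the box $B_{m_k/M} \subseteq U(D)$ contains a large subset of $\omega_u$, so that $t \leq u$. Now choose a bounded number of translates of $B_{m_k/(2M)}$, in such a way that every subset of $B_{M m_k}$ with diameter at most $m_k/(4M)$ lies in one of them. By \eqref{eq:vol} again, w.h.p.\ none of these translates contains a large subset of $\omega_u$. This proves the claim.

Since $L(w_k) = o(m_k)$, it follows from \eqref{eq:net} that w.h.p., $F$ contains a vertex of $\Cinf(w_k)$. This vertex is joined to $\gamma(D)$ by a path of $\omega_t$ lying in $U(D)$. No vertex of $U(D)$ has burnt before time $t$, so the path is contained in $F$. This contradicts $t < \tau(D)$.

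Properties (iii) and (iv) follow from (i) and (ii). For (iii), stop the connecting path at its first visit to $\gamma(D)$, so that it stays in $U(D)$.
\end{proof}

\section{Deconcentration by skipping scales} \label{sec:skip}

For $k \geq 1$ and $x \geq 1$, let
$$F_k(x) := \big\{ \text{a fire meets } B_{x m_k} \text{ at some time in } \big[ \, t[x m_k], \, t[m_k/x] \, \big] \big\}.$$
Informally, this is the event that some fire leaves the origin in an island with diameter of order $m_k$. The goal of this section is the following bound.

\begin{proposition} \label{prop:skip}
There exists $\varrho < 1$ such that for all $x \geq 1$ and $j \geq 1$,
$$\limsup_{N \to \infty} \ \sup_{\Lambda \supseteq B_{m_{j+2}}} \PP_N^{(\Lambda)} \big( F_1(x) \big) \leq \varrho^j (1 + \log x).$$
\end{proposition}

\subsection{One step backward}

Let $k \geq 2$, $R \geq 1$ and $y \geq 4$, and write $a := m_k/R$ and $b := R m_k$. We introduce two events that depend on the births only. The event $\mathcal G_k(R,y)$ requires the following three conditions.
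\begin{enumerate}[(G1)]
\item There is a lane in $A_{a/y,a}$, and there is a lane in $A_{b,yb}$.
\item The set $\omega_{t[a/y^2]}$ crosses $A_{a/y, yb}$.
\item The set $\omega_{t[y^2 b]}$ does not cross $A_{yb, y^2 b}$.
\end{enumerate}
The \emph{skipping event} $\mathcal S_k(R)$ requires (G1) with $y = 4$, and that $\omega_{t_c}$ crosses $A_{a/4,4b}$.

The probabilities that (G1), (G2) and (G3) fail are bounded by \eqref{eq:lanes}, \eqref{eq:net} and \eqref{eq:arm}, respectively. For $\mathcal S_k(R)$, apply the Harris inequality to $\mathcal E_{a/4}$, $\mathcal E_b$ and the crossing, and then use Proposition~\ref{prop:KMS}. We obtain, for all $N$ large enough,
\begin{equation} \label{eq:GS}
\PP\big( \mathcal G_k(R,y)^c \big) \leq C y^{-c} \qquad \text{and} \qquad \PP\big( \mathcal S_k(R) \big) \geq c R^{-2}.
\end{equation}

\begin{lemma} \label{lem:step}
Let $k \geq 1$, $x \geq 1$, $y \geq 4$ and $R := C_0 \sqrt x$, and assume that $\Lambda \supseteq B_{m_{k+2}}$. W.h.p., the following holds.
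\begin{enumerate}[(i)]
\item The events $F_k(x)$ and $\mathcal S_{k+1}(R)$ do not both occur.
\item If $F_k(x)$ and $\mathcal G_{k+1}(R,y)$ occur, then so does $F_{k+1}(R y^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Here $a = m_{k+1}/R$ and $b = R m_{k+1}$. We work on the events provided by Lemmas~\ref{lem:vol} and \ref{lem:lane}. Suppose that $F_k(x)$ occurs because of a fire $F$ at time $t$. Suppose also that (G1) holds, with a lane $D^-$ in $A_{a/y,a}$ and a lane $D^+$ in $A_{b,yb}$.

For large $N$, we have $t \leq t_c + \dd$, and $F$ meets $B_{a/y}$. By Lemma~\ref{lem:vol}(i), $F$ is not contained in $B_a$. So $F$ crosses the annulus of $D^-$, and Lemma~\ref{lem:lane}(i) gives $t \leq \tau(D^-)$. On the other hand, Lemmas~\ref{lem:vol}(ii) and \ref{lem:lane}(iv) give $\tau(D^+) \leq t[2xm_k] < t$. Hence
$$t_c < \tau(D^+) < \tau(D^-).$$
By Lemma~\ref{lem:lane}(iii), the circuits $\gamma(D^-)$ and $\gamma(D^+)$ are not connected in $\omega_{\tau(D^+)}$. Therefore
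\begin{equation} \label{eq:nocross}
\omega_{\tau(D^+)} \text{ does not cross } A_{a/y,yb}.
\end{equation}
With $y = 4$, this is incompatible with $\mathcal S_{k+1}(R)$, which proves (i).

Now assume $\mathcal G_{k+1}(R,y)$. From \eqref{eq:nocross} and (G2), we get $\tau(D^+) < t[a/y^2]$, and the latter time is smaller than $w_{k+1}$ for large $N$. The fire that burns $D^+$ meets $B_{yb}$. By Lemma~\ref{lem:vol}(iii), it is not contained in $B_{y^2 b}$. Thus $\tau(D^+) > t[y^2 b]$ by (G3). Since $a/y^2 = m_{k+1}/(Ry^2)$ and $y^2 b = R y^2 m_{k+1}$, this fire realizes $F_{k+1}(Ry^2)$.
\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Proposition~\ref{prop:skip}]
Fix $x$, $j$ and a large power $\bar y$ of $4$. We define a sequence $(X_k)_{1 \leq k \leq j+1}$, which may stop early, starting from $X_1 := x$. Given $X_k$, set $R := C_0 \sqrt{X_k}$ and proceed as follows.
\begin{itemize}
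\item If $\mathcal S_{k+1}(R)$ occurs, the sequence is \emph{killed}.
\item Otherwise, let $Y$ be the smallest $y \in \{4, 4^2, \ldots, \bar y\}$ for which $\mathcal G_{k+1}(R,y)$ occurs, and set $X_{k+1} := R Y^2$. If there is no such $y$, the sequence is \emph{lost}.
\end{itemize}
The $X_k$ take values in a finite set that does not depend on $N$. So we can apply Lemma~\ref{lem:step} to all these values at once, and argue by induction on $k$. We find that w.h.p., if $F_1(x)$ occurs then the sequence is not killed: either it is lost, or $X_{j+1}$ is defined.

The step from $k$ to $k+1$ uses only the births in $A_{m_{k+1}/M, M m_{k+1}}$, for some $M$ independent of $N$. These annuli are disjoint for large $N$, so $(X_k)$ is a Markov chain. By \eqref{eq:GS}, it is lost with probability at most $C j \bar y^{-c}$. The first bound in \eqref{eq:GS} also gives $\log Y$ an exponential tail. Hence there is a constant $C_1 \geq 1$, depending only on $G$, such that
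$$\EE\big[ \log X_{k+1} ; \, X_{k+1} \text{ is defined} \mid X_k \big] \leq \tfrac12 \log X_k + C_1.$$
By the second bound in \eqref{eq:GS}, there is $c_1 \in (0,1)$ such that the chain is killed at the next step with probability at least $c_1$ whenever $\log X_k \leq 4 C_1$.

Let $\kappa := c_1/(6C_1)$. Define $W_k := 1 + \kappa \log X_k$ if $X_k$ is defined, and $W_k := 0$ otherwise. If $\log X_k \leq 4C_1$, then
$$\EE[W_{k+1} \mid X_k] \leq 1 - c_1 + 3 \kappa C_1 \leq \Big(1 - \frac{c_1}{2}\Big) W_k.$$
If $\log X_k > 4 C_1$, then
$$\EE[W_{k+1} \mid X_k] \leq 1 + \frac34 \kappa \log X_k \leq \frac{1 + 3 \kappa C_1}{1 + 4 \kappa C_1} \, W_k.$$
Let $\varrho < 1$ be the larger of these two factors. Then
$$\PP(X_{j+1} \text{ is defined}) \leq \EE[W_{j+1}] \leq \varrho^j (1 + \log x).$$
We conclude by letting $N \to \infty$, and then $\bar y \to \infty$.
\end{proof}

\section{Self-destructive percolation up to its threshold} \label{sec:sdp}

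\subsection{Monotonicity and localization}

For $t_c < s \leq t$, let
$$\xi_{s,t} := \big( \omega_s \setminus \Cinf(s) \big) \cup \sigma_{s,t}.$$
This is self-destructive percolation with $p = 1 - e^{-s}$ and $\delta = 1 - e^{-(t-s)}$. It is increasing in $t$, and it is decreasing in $s$. Indeed, let $s' < s$. A vertex of $\omega_s \setminus \Cinf(s)$ either has a birth in $(s',s]$, or belongs to $\omega_{s'} \setminus \Cinf(s')$. Hence $\xi_{s,t} \subseteq \xi_{s',t}$.

It follows that the threshold $s - \log(1 - \delta_c(1-e^{-s}))$ is nondecreasing in $s$. So the limit $\delta_c$ exists, and \eqref{eq:tstar} can be rewritten as
\begin{equation} \label{eq:tstar2}
t_* = \inf \big\{ t \: : \: \xi_{s,t} \text{ has a.s.\ an infinite cluster for some } s \in (t_c,t] \big\}.
\end{equation}

The law of $\xi_{s,t}$ is invariant under the symmetries of $G$. It is also positively associated \cite{BB04}, for the following reason. Given $\Cinf(s)$, the configuration $\omega_s$ away from this cluster and its outer boundary can be replaced by an independent copy $\omega'_s$. This represents $\xi_{s,t}$ as a function that is decreasing in $\omega_s$ and increasing in $(\omega'_s, \sigma_{s,t})$, so the Harris inequality applies.

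We also need a local version. Let $\xi^{\ell}_{s,t}$ be defined like $\xi_{s,t}$, except that we remove from $\omega_s$ every vertex $v$ that is connected to $B_\ell(v)^c$ in $\omega_s$. Then $\xi^\ell_{s,t} \subseteq \xi_{s,t}$, and the state of $v$ in $\xi^\ell_{s,t}$ depends only on the births in $B_{\ell+1}(v)$. By \eqref{eq:net}, for $L(s) \leq \ell \leq n$,
\begin{equation} \label{eq:loc}
\PP\big( \xi^\ell_{s,t} \cap B_n \neq \xi_{s,t} \cap B_n \big) \leq C \Big( \frac{n}{\ell} \Big)^2 e^{-c \ell/L(s)}.
\end{equation}

\subsection{A finite-size criterion}

Let $t_1 := (t_c + t_*)/2 > t_c$.

\begin{lemma} \label{lem:crit}
There exist $\alpha, \ve_0, c_2 > 0$ and $\lambda, \ell_0 \geq 1$ such that the following holds. Let $\ell \geq \ell_0$, $s := t[\ell/\lambda]$ and $t \geq t_1$, and assume that
\begin{equation} \label{eq:crit}
\PP\big( \xi_{s,t} \text{ crosses } A_{\alpha \ell, \ell} \big) > 1 - \ve_0.
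\end{equation}
Then $\xi^\ell_{s,t}$ has a.s.\ an infinite cluster. Moreover, with probability tending to $1$ as $n \to \infty$, the set $\xi^\ell_{s,t} \cap B_n$ has a cluster with at least $c_2 n^2$ vertices.
\end{lemma}

\begin{proof}
By \cite{LSS97}, there exists $\ve_1 > 0$ such that every $100$-dependent site percolation on $\ZZ^2$ with marginals at least $1 - \ve_1$ dominates independent site percolation with parameter $0.9$. We choose the constants in the order $\lambda$, $\alpha$, $\ve_0$, $\ell_0$.

First, by \eqref{eq:loc}, we can fix $\lambda$ so that $\xi^\ell_{s,t}$ and $\xi_{s,t}$ agree on $B_{4\ell}$ with probability at least $1 - \ve_1/4$.

Next, let $O$ be the event that the configuration contains a circuit in $A_{2\alpha\ell, 4\alpha\ell}$ which is connected, inside $B_{4\alpha\ell}$, to at least $\frac12 \theta(t_1) |B_{\alpha\ell}|$ vertices. For fixed $\alpha$, the supercritical configuration $\omega_{t_1}$ satisfies $O$ with probability tending to $1$ as $\ell \to \infty$. Indeed, a circuit is likely to exist, it is then connected to every vertex of $\Cinf(t_1) \cap B_{\alpha \ell}$, and the ergodic theorem applies. If $\Cinf(s)$ avoids $B_{4\alpha\ell}$, then $\xi_{s,t}$ contains $\omega_{t_1}$ in this box. By \eqref{eq:arm}, $\Cinf(s)$ meets the box with probability at most $C (\alpha \lambda)^\beta$. We can thus fix $\alpha \leq 1/100$ so that for all large $\ell$, $\xi_{s,t}$ satisfies $O$ with probability at least $1 - \ve_1/4$.

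Now cover the outer boundary of $B_\ell$ by $J \leq C/\alpha$ boxes $B_{\alpha\ell}(z)$ centered at vertices $z$ of this boundary. Let $E_z$ be the increasing event that $B_{\alpha\ell}$ is connected to $B_{\alpha\ell}(z)$ inside $B_{2\ell}$. For $\xi_{s,t}$, positive association and \eqref{eq:crit} give
$$\prod_z \PP(E_z^c) \leq \PP \Big( \bigcap_z E_z^c \Big) \leq \ve_0.$$
So $\PP(E_z^c) \leq \ve_0^{1/J}$ for some $z$, which we now fix. We choose $\ve_0$ so that this bound is at most $\ve_1/4$.

Let $z'$ and $E'$ be the images of $z$ and $E_z$ under the rotation by $\frac{\pi}{2}$ (on $\ZZ^2$) or $\frac{\pi}{3}$ (on $\TT$). Call $(i,j) \in \ZZ^2$ \emph{good} if $\xi^\ell_{s,t}$ satisfies the translates of $O$, $E_z$ and $E'$ by $iz + jz'$. Each site is good with probability at least $1 - \ve_1$. This depends only on the births in $B_{6\ell}(iz+jz')$, so the process of good sites is $100$-dependent. Moreover, the circuits of two neighboring good sites are connected, since the path provided by the appropriate translate of $E_z$ or $E'$ meets both of them.

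The good sites therefore have an infinite cluster, and so does $\xi^\ell_{s,t}$. With probability tending to $1$ as $n \to \infty$, the good sites with $|i|,|j| \leq n/(10\ell)$ have a cluster of size at least $c (n/\ell)^2$. Each site of this cluster contributes at least $\frac12 \theta(t_1) |B_{\alpha\ell}|$ vertices to one and the same cluster of $\xi^\ell_{s,t} \cap B_n$, and these contributions lie in disjoint boxes. This gives the last assertion, with a constant $c_2$ that depends only on $G$.
\end{proof}

\subsection{The two sides of the threshold}

\begin{proposition} \label{prop:sub}
For all $s \in (t_c,t_1]$ and $L(s) \leq n \leq n'$,
$$\PP\big( \xi_{s,t_*} \text{ crosses } A_{n,n'} \big) \leq C \Big( \frac{n}{n'} \Big)^{c}.$$
\end{proposition}

\begin{proof}
Let $\ell \geq \max(\ell_0, \lambda L(s))$ and $s' := t[\ell/\lambda] \leq s$. By \eqref{eq:tstar2} and Lemma~\ref{lem:crit}, condition \eqref{eq:crit} fails for $\xi_{s',t}$ at every $t \in [t_1,t_*)$. The probability in \eqref{eq:crit} is continuous in $t$, so the condition also fails at $t = t_*$. Since $\xi_{s,t_*} \subseteq \xi_{s',t_*}$, we obtain
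\begin{equation} \label{eq:oneann}
\PP\big( \xi_{s,t_*} \text{ crosses } A_{\alpha\ell,\ell} \big) \leq 1 - \ve_0.
\end{equation}

We may assume that $n'/n$ is large. Consider the scales $\ell_i := (4/\alpha)^i \sqrt{n n'}$ with $i \geq 1$ and $\ell_i \leq n'$. There are at least $c \log(n'/n)$ of them, and \eqref{eq:oneann} applies to each. Let $H_i$ be the event that $\xi^{\alpha \ell_i/4}_{s,t_*}$ crosses $A_{\alpha\ell_i,\ell_i}$. It has probability at most $1 - \ve_0$, and it depends only on the births in $A_{\alpha \ell_i/2, 2\ell_i}$. These annuli are disjoint, so the $H_i$ are independent.

If $\xi_{s,t_*}$ crosses $A_{n,n'}$, then either all the $H_i$ occur, or $\xi^{\alpha \ell_i/4}_{s,t_*}$ and $\xi_{s,t_*}$ differ on $B_{2\ell_i}$ for some $i$. By \eqref{eq:loc}, the total probability is at most
$$(1-\ve_0)^{c \log(n'/n)} + C \sum_{i \geq 1} e^{-c \ell_i/L(s)} \leq C \Big( \frac{n}{n'} \Big)^c. \qedhere$$
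\end{proof}

\begin{proposition} \label{prop:super}
For every $t > t_*$, there exist $u \in (t_c,t_1)$ and $\ell < \infty$ such that with probability tending to $1$ as $n \to \infty$, the set $\xi^\ell_{u,t} \cap B_n$ has a cluster with at least $c_2 n^2$ vertices.
\end{proposition}

\begin{proof}
By \eqref{eq:tstar2}, $\xi_{s_0,t}$ has a.s.\ an infinite cluster for some $s_0 > t_c$. It thus crosses $A_{\alpha\ell,\ell}$ with probability tending to $1$ as $\ell \to \infty$. For large $\ell$, the time $u := t[\ell/\lambda]$ is smaller than $s_0$ and $t_1$. Then $\xi_{u,t} \supseteq \xi_{s_0,t}$ satisfies \eqref{eq:crit}, and Lemma~\ref{lem:crit} applies.
\end{proof}

\section{Proof of the main results} \label{sec:proofs}

\subsection{A single fire up to time $t_*$}

\begin{proposition} \label{prop:one}
Let $K \geq 1$, $u \in (t_c,t_1)$ and $\ve > 0$. There exists $k$ such that for all large $N$ and all $\Lambda \supseteq B_{m_k}$, the following holds with probability at least $1 - \ve$. Exactly one fire meets $B_{K \sqrt N}$ during $[0,t_*]$. This fire occurs at a time in $(t_c,u]$, and it is not contained in $B_{2K\sqrt N}$.
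\end{proposition}

\begin{proof}
We choose constants $M$, $M'$, $x$ and $k$, in this order, so that each of the events (a)--(g) below fails with probability at most $\ve/10$ for large $N$. Write $s := t[\sqrt N/x]$, and let $c_3 > 0$ be such that every large set has a diameter greater than $2 c_3 \sqrt N$.

\begin{enumerate}[(a)]
\item The box $B_{M \sqrt N}$ contains a large subset of $\omega_u$.
\item The set $\xi_{s,t_*}$ does not cross $A_{K \sqrt N, M \sqrt N}$.
\item There is a lane $D$ in $A_{M\sqrt N, M' \sqrt N}$.
\item The set $\omega_{t[x \sqrt N]}$ does not cross $A_{M' \sqrt N, x \sqrt N}$.
\item The cluster $\Cinf(s)$ meets $B_{K \sqrt N}$.
\item The box $B_{M \sqrt N}$ contains no large subset of $\xi_{s,t_*}$.
\item The event $F_1(x)$ does not occur.
\end{enumerate}

For (a) and (b), take $M \geq 2K$ large and use \eqref{eq:vol} and Proposition~\ref{prop:sub}. The bound obtained for (b) does not depend on $x \geq 1$. For (c), take $M'$ large and use \eqref{eq:lanes}. For (d) and (e), take $x \geq M'$ large and use \eqref{eq:arm} and \eqref{eq:net}. If (f) fails, then at least $N$ vertices $v \in B_{M \sqrt N}$ are connected to $B_{c_3\sqrt N}(v)^c$ in $\xi_{s,t_*}$. By Proposition~\ref{prop:sub} and Markov's inequality, this has probability at most $C M^2 x^{-c}$, which is small once $x$ is large. Finally, for (g), take $k$ large and use Proposition~\ref{prop:skip}.

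Assume that (a)--(g) hold, together with the conclusions of Lemmas~\ref{lem:vol}(iii) and \ref{lem:lane} at scale $m_1$. Write $\tau := \tau(D)$ and $U := U(D)$, and let $F$ be the fire that burns $D$. By Lemma~\ref{lem:lane} and (a), we have $t_c < \tau \leq u$, and $F$ is the first fire to meet $U$. Since $F$ contains $D$, it is not contained in $B_{2K\sqrt N}$.

We claim that $\tau > s$. If $\tau \leq t[x\sqrt N]$, then $F$ is not contained in $B_{x \sqrt N}$, by Lemma~\ref{lem:vol}(iii), and this contradicts (d). The case $t[x \sqrt N] \leq \tau \leq s$ is ruled out by (g). This proves the claim.

Lemma~\ref{lem:lane}(iii) now shows that all of $\Cinf(s) \cap U$ burns at time $\tau$. In particular, $F$ meets $B_{K\sqrt N}$, by (e).

Let $t \in (\tau,t_*]$ and $v \in \eta_t^+ \cap U$. If $v$ has no birth in $(s,t]$, then it belongs to $\omega_s$ and it did not burn at time $\tau$, so $v \notin \Cinf(s)$. Hence
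$$\eta_t^+ \cap U \subseteq \xi_{s,t_*}.$$
Note that $U$ contains $B_{M\sqrt N}$ and all its neighbors. A fire at time $t$ meeting $B_{K \sqrt N}$ would either cross $A_{K\sqrt N, M \sqrt N}$ or be contained in $B_{M \sqrt N}$. The first case contradicts (b), and the second contradicts (f).
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:domain}]
Let $\ve > 0$. Since $\theta(t_c+) = 0$, we can choose $u \in (t_c,t_1)$ with $\theta(u) \leq \ve/2$. Apply Proposition~\ref{prop:one} with $K = 1$, this value of $u$, and $\ve/2$. On the resulting event, the origin can burn during $[0,t_*]$ only if it is connected to $B_{2\sqrt N}^c$ in $\omega_u$. The probability of this connection tends to $\theta(u)$ as $N \to \infty$. This proves Theorem~\ref{thm:domain}, and Theorem~\ref{thm:main} is the case $\Lambda = V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:waves}]
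Let $K_0 := \max(1, c_2^{-1/2})$, $K \geq K_0$ and $\ve > 0$. Fix $t \in (t_*, t_* + \ve)$, and let $u$ and $\ell$ be given by Proposition~\ref{prop:super}. Apply Proposition~\ref{prop:one} in the whole lattice, with a time smaller than both $u$ and $t_c + \ve$. We find that w.h.p.,
$$t_c < T_1 < \min(u, t_c + \ve) \qquad \text{and} \qquad T_2 > t_*,$$
and that the fire at time $T_1$ is not contained in $B_{2K \sqrt N}$. For large $N$, every vertex $v \in B_{K\sqrt N}$ burnt by this fire is therefore connected to $B_\ell(v)^c$ in $\omega_u$.

Suppose that $T_2 > t$. Then every vertex of $B_{K\sqrt N}$ with a birth in $(u,t]$ is occupied at time $t$. So is every vertex $v \in \omega_u \cap B_{K \sqrt N}$ that is not connected to $B_\ell(v)^c$ in $\omega_u$. In other words,
$$\eta_t \supseteq \xi^\ell_{u,t} \cap B_{K\sqrt N}.$$
By Proposition~\ref{prop:super}, w.h.p.\ the right-hand side has a cluster with at least $c_2 K^2 N \geq N$ vertices. But $\eta_t$ has no large subset. Hence $T_2 \leq t$ w.h.p.
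\end{proof}

\subsection{Brief discussion on later times} \label{sec:later}

Nothing in this section is proved. To go past $t_*$, one would need an analog of Proposition~\ref{prop:KMS} for the fires of the second generation, which spread by crossing the partly regrown lanes of the first. One would also need to show that these fires rarely leave islands with diameter of order $\sqrt N$. The argument of Section~\ref{sec:skip} does not apply directly, since the second generation may produce only a bounded number of nested fires.

Heuristically, the two ignition mechanisms could part ways at $t_*$. Suppose that islands with diameter $r$ merge within a time window of length $r^{-a}$, for some $a > 0$. Under Poisson ignitions, consider a region enclosed by a second-generation fire, with volume much larger than $\zeta^{-1}$ and much smaller than $\zeta^{-1} r^a$. It becomes fully connected before lightning strikes it, and it is struck shortly afterwards, so a positive fraction of it burns. When $r$ is a power of $\zeta^{-1}$, this range of volumes has positive length on the logarithmic scale, and deconcentration does not rule it out. No such range exists in the $N$-forest fire. This suggests the following.

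\begin{question}
In the planar Drossel--Schwabl model, is it true that for every $t > t_*$, the probability that $0$ burns before time $t$ stays bounded away from $0$ as $\zeta \searrow 0$?
\end{question}

\end{document}
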